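# Rows and columns: a short proof of the Chafee–Infante lattice theorem for 3-nose Sturm attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiedler and Rocha proved that the pointed connection graph of a primitive 3-nose Sturm attractor is a union of two families of Chafee–Infante stacks. Their proof is a double induction by surgery on meanders, with a base case from an earlier paper. We give a direct proof. The equilibria fall into rows and columns, and within a row or column the zero number of a difference is the smaller of the two Morse indices. This observation produces all edges of the graph, and two explicit blocking patterns exclude all others.

## 1. Introduction

### Setting

Consider
$$
u_t=u_{xx}+f(x,u,u_x),\qquad 0<x<1,\qquad u_x(t,0)=u_x(t,1)=0, \tag{1}
$$
where $f\in C^2$ is dissipative and all equilibria are hyperbolic. We write $i(v)$ for the Morse index of an equilibrium $v$, and $z(v,w)$ for the number of sign changes of $v-w$. We write $v\leadsto w$ if there is a heteroclinic orbit from $v$ to $w$.

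The *connection graph* has the equilibria as vertices, with an edge $v\to w$ when $v\leadsto w$ and $i(v)=i(w)+1$. The *pointed* connection graph has one more vertex $\star$, of index $-1$, and an edge to $\star$ from each equilibrium of index $0$.

Let $h_0$ and $h_1$ list the $N$ equilibria by increasing value at $x=0$ and at $x=1$. The Sturm permutation $\sigma=h_0^{-1}h_1$ of Fusco and Rocha [FuR] is drawn as a *meander*. One places the equilibria on a horizontal axis in the order $h_1$. One then joins them in the order $h_0$ by alternately upper and lower arcs, starting with an upper arc. The meanders arising from (1) are called *Sturm meanders*.

A *nest* on an even number of consecutive points joins the first point to the last, the second to the second last, and so on. Fix $r,q\ge1$ and put
$$
p=r(q+1),\qquad N=2(p+q)+1=2(r+1)(q+1)-1 .
$$
The *primitive 3-nose configuration* $\mathcal M$ consists of an upper nest on $1,\dots,2p$, an upper nest on $2p+1,\dots,N-1$, and a lower nest on $2,\dots,N$.

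### The theorem

We use the labels of [FR2]. Take symbols $A^j_k,B^j_k$ for $0\le j\le r$ and $0\le k\le q$. Define *row* $j$ and *column* $k$ as the words
$$
R^j=A^j_0A^j_1\cdots A^j_q\,B^j_q\cdots B^j_1B^j_0,\qquad
C_k=A^0_kA^1_k\cdots A^r_k\,B^r_k\cdots B^1_kB^0_k. \tag{2}
$$
A *line* is a row or a column. A bar denotes reversal of a word. Label the points $1,\dots,N+1$ from left to right by
$$
R^1\,R^3\,R^5\cdots\overline{R^4}\;\overline{R^2}\;\overline{R^0}. \tag{3}
$$
Thus the odd rows come first, in increasing order, followed by the reversed even rows in decreasing order. The extra point $N+1$ gets the label $A^0_0$, which we identify with $\star$. Define *levels* by
$$
\ell(A^j_k)=j+k-1,\qquad \ell(B^j_k)=j+k. \tag{4}
$$

**Theorem** (Fiedler–Rocha [FR2, Theorem 4.1]). *For all $r,q\ge1$, the configuration $\mathcal M$ is a Sturm meander, and its Morse indices are the levels (4). For every equation (1) with this meander, the pointed connection graph has an edge $v\to w$ if and only if $\ell(v)=\ell(w)+1$ and $v,w$ lie in a common row or column.*

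In [FR2], the Chafee–Infante stack $\mathrm{CIS}^j$ is the graph on row $j$ with edges from each of $A^j_{k+1},B^j_k$ to each of $A^j_k,B^j_{k-1}$, whenever these symbols exist. These are exactly the edges within the row that lower the level by one. The stack $\mathrm{CIS}_k$ is the corresponding graph on column $k$. So the statement above is the "Chafee–Infante lattice" identity of that paper:
$$
\mathcal C_{rq\star}=\bigcup_{j=0}^r\mathrm{CIS}^j\ \cup\ \bigcup_{k=0}^q\mathrm{CIS}_k .
$$
It is stated there for $rq>1$. The elementary case $r=q=1$ needs no separate treatment here.

### Previous work, and what is new

Fiedler and Rocha showed in [FR1] that a primitive 3-nose meander with upper nests of $p$ and $q$ arcs can be Sturm only if $q+1$ divides $p$. They also proved the case $r=1$ there. The only proof of the general theorem known to me is in [FR2]. It uses:

- explicit formulas for the permutation, an eight-case comparison of two labelings, and an equivalence exchanging $r$ and $q$ (§3);
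- the case $r=1$ from [FR1] (§5.1);
- a double induction on $r$ and $q$, which follows indices, zero numbers and connections through a meander suspension and a nest insertion (§§5.2–5.6);
- a separate analysis of the edges into sinks (§5.7).

The new contribution is the proof in Section 3, which needs none of these steps. It works on the one given meander and uses no earlier result about 3-nose or Chafee–Infante attractors. Its only inputs are the general facts in Section 2, on which the original proof also rests.

The labels, the lines and the two boundary orders are due to [FR2, §3]. We rederive the order along the curve directly from the arcs. Cases (b) and (c) of Step 3 below extend observations made at the single vertex $B^0_0$ in [FR2, §§5.4, 5.7].

Section 4 deduces the four theorems stated in the introduction of [FR2].

## 2. Three standard facts

These facts hold for every equation (1). They are also collected in [FR2, §1]. Throughout, "between" means strictly between. The substitution $x\mapsto1-x$ exchanges the two boundary orders and preserves $i$, $z$ and $\leadsto$.

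**Morse indices.** Let $v_n=h_0(n)$, and let $\pi_n=\sigma^{-1}(n)$ be its position on the axis. Then [FuR, R]
$$
i(v_1)=0,\qquad i(v_{n+1})-i(v_n)=(-1)^{n+1}\operatorname{sign}(\pi_{n+1}-\pi_n). \tag{5}
$$
Upper arcs correspond to odd $n$, so (5) says:

> **(I)** The first point has index $0$. From the left end of an arc to its right end, the index rises by one for an upper arc and falls by one for a lower arc.

Conversely, take a simple curve of alternating arcs through $1,\dots,N$, with $N$ odd, that starts upwards at $1$ and ends at $N$. If the numbers defined by (I) are nonnegative, the curve is a Sturm meander [FR99, Theorem 1.2].

**Zero numbers.** One has $z(v_n,v_{n+1})=\min\{i(v_n),i(v_{n+1})\}$ and, for $m\ne n,n+1$,
$$
z(v_{n+1},v_m)-z(v_n,v_m)=\tfrac12(-1)^{n+1}\big[\operatorname{sign}(\pi_{n+1}-\pi_m)-\operatorname{sign}(\pi_n-\pi_m)\big]; \tag{6}
$$
see [FuR, R] and [RF, §2]. The right side vanishes unless $\pi_m$ is between $\pi_n$ and $\pi_{n+1}$. In that case it equals $i(v_{n+1})-i(v_n)$, by (5). Using also $x\mapsto1-x$, we obtain:

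> **(Z)** Let $v,v'$ be neighbours in one of the two boundary orders. Then $z(v,v')=\min\{i(v),i(v')\}$. For any third equilibrium $w$, the difference $z(v',w)-z(v,w)$ equals $i(v')-i(v)$ if $w$ is between $v$ and $v'$ in the other boundary order, and equals $0$ otherwise.

**Heteroclinic orbits.** Say that an equilibrium $c$ *blocks* $v,w$ at $x=\iota\in\{0,1\}$ if $c(\iota)$ is between $v(\iota)$ and $w(\iota)$, and $z(v,c)=z(w,c)$.

> **(H)** Fix either boundary $x=\iota$. Then $v\leadsto w$ if and only if $i(v)>i(w)$ and no equilibrium blocks $v,w$ at that boundary.

This is the criterion of [FR96] in the form due to Wolfrum [W, Theorem 2.1]. Wolfrum requires in addition that a blocker satisfy $z(v,c)=z(v,w)$. Omitting that requirement does not change the criterion, because every blocker in our sense prevents a connection. Indeed, along an orbit $u$ from $v$ to $w$, the difference $u(t,\iota)-c(\iota)$ would vanish at some time. This zero is multiple by the Neumann condition. The nonincreasing zero number of $u-c$ would therefore drop strictly [A88], giving $z(v,c)>z(w,c)$.

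## 3. Proof of the theorem

### Step 1. Reading the meander

Temporarily add an outermost lower arc from $1$ to $N+1$. The word (3) consists of $r+1$ blocks of length $2(q+1)$. Each nest joins the points that are exchanged by a reflection.

- The lower nest reflects the whole word. It exchanges the blocks $1\leftrightarrow0$, $3\leftrightarrow2$, and so on. If $r$ is even, it reflects block $r$ in itself.
- The upper left nest reflects the first $r$ blocks. It exchanges $1\leftrightarrow2$, $3\leftrightarrow4$, and so on. If $r$ is odd, it reflects block $r$ in itself.
- The upper right nest reflects the last block $\overline{R^0}$, with its final two symbols $A^0_1A^0_0$ omitted.

Hence the arcs, written as (left end, right end) with $L\in\{A,B\}$, are:

| Nest | Arcs |
|---|---|
| lower | $(L^{j+1}_k,L^j_k)$ for even $j<r$; also $(B^r_k,A^r_k)$ if $r$ is even |
| upper left | $(L^j_k,L^{j+1}_k)$ for odd $j<r$; also $(A^r_k,B^r_k)$ if $r$ is odd |
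| upper right | $(B^0_k,A^0_{k+2})$ for $0\le k\le q-2$; also $(B^0_{q-1},B^0_q)$ |

The first two nests join exactly the consecutive symbols of each column. The third joins the end of $C_k$ to the beginning of $C_{k+2}$, and the end of $C_{q-1}$ to the end of $C_q$. The arcs do not cross, so they form a single simple curve, which visits the points in the order
$$
C_0\,C_2\,C_4\cdots\overline{C_5}\;\overline{C_3}\;\overline{C_1}. \tag{7}
$$
Deleting $\star$ and the added arc leaves $\mathcal M$. It starts upwards at the point $1$, labeled $A^1_0$, and ends at the point $N$, labeled $A^0_1$.

By the table, the level rises by one from left to right along each upper arc, and falls by one along each lower arc. Also $\ell(A^1_0)=0$. So the levels are the numbers defined by (I). They are nonnegative except at $\star$. Therefore $\mathcal M$ is a Sturm meander and $i=\ell$.

Apart from the end symbol $\star$, the word (3) is the order at $x=1$, and (7) is the order at $x=0$. In particular, **rows are intervals at $x=1$, and columns are intervals at $x=0$.**

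Direct each line as written in (2), from its $A$-end to its $B$-end. In (3) and (7), every block then points towards the place where the unbarred and barred blocks meet. It thus points towards all blocks of the other parity, and all higher-numbered blocks of its own parity. In particular:

> **(P)** At $x=1$, row $j$ points towards every row $j'>j$ and towards row $j-1$. At $x=0$, column $k$ points towards every column $k'>k$ and towards column $k-1$.

### Step 2. Zero numbers within a line

**Lemma.** *If distinct equilibria $v,w$ lie in a common line, then $z(v,w)=\min\{i(v),i(w)\}$.*

*Proof.* Suppose the line is row $j$. List its symbols by taking them alternately from its two ends:
$$
A^j_0,\ B^j_0,\ A^j_1,\ B^j_1,\ \dots,\ A^j_q,\ B^j_q .
$$
The index is nondecreasing along this list. We may assume that $w$ is listed before $v$. The symbols listed after $w$ form an interval $S$ of the row. This interval contains $v$ and a neighbour $w'$ of $w$ at $x=1$. By (Z), $z(w',w)=i(w)$.

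Let $k$ be the column of $w$. Every element of $S$ lies in a column $k'>k$, except for $B^j_k$ when $w=A^j_k$. By (P) and (2), all of $S$ therefore lies on one side of $w$ at $x=0$, namely the side to which column $k$ points.

By (Z), the number $z(\,\cdot\,,w)$ does not change between consecutive elements of $S$. Hence $z(v,w)=z(w',w)=i(w)$.

For a column, exchange rows with columns and $x=1$ with $x=0$ in this argument. ∎

### Step 3. Connecting and blocking

**(a)** *If equilibria $v,w$ lie in a common line and $i(v)>i(w)$, then $v\leadsto w$.*

Use the boundary at which the line is an interval. Any $c$ between $v$ and $w$ belongs to the line. Along the line, the index first strictly increases and then strictly decreases. Hence $i(c)>\min\{i(v),i(w)\}=i(w)$. By the lemma,
$$
z(v,c)=\min\{i(v),i(c)\}>i(w)=z(w,c).
$$
So no $c$ blocks, and (H) gives $v\leadsto w$.

**(b)** *Let $j<j'$ and $k<k'$. There is no connection, in either direction, between $v\in\{A^j_{k'},B^j_{k'}\}$ and $w\in\{A^{j'}_k,B^{j'}_k\}$.*

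Take $c=B^j_k$. It shares a row with $v$ and a column with $w$. Both $v$ and $w$ have index at least $j+k=i(c)$, so the lemma gives
$$
z(v,c)=j+k=z(w,c).
$$
In $R^j$ the symbol $v$ precedes $c$, and by (P) this row points towards the row of $w$. Thus $c$ is between $v$ and $w$ at $x=1$, and it blocks.

**(c)** *There is no connection from $v=A^{j+1}_{k+1}$ to $w=B^j_k$.*

Take $c=B^{j+1}_{k+1}$ and its neighbour $b=B^{j+1}_k$ at $x=1$. In $C_k$ the symbol $b$ precedes $w$, and this column points towards the column of $c$. So $w$ is between $b$ and $c$ at $x=0$. Now (Z) and the lemma give
$$
z(w,c)=z(w,b)+1=j+k+1=z(v,c).
$$
In $R^{j+1}$ the symbol $v$ precedes $c$, and this row points towards row $j$. Thus $c$ is between $v$ and $w$ at $x=1$, and it blocks.

**Conclusion.** Let $v,w$ be equilibria with $i(v)=i(w)+1$. If they share a line, (a) gives the edge $v\to w$.

Otherwise, let $s\neq0$ and $t\neq0$ be the row and column numbers of $v$ minus those of $w$. If $s$ and $t$ have opposite signs, (b) excludes an edge. If they have the same sign, then $|s+t|\ge2$, while (4) gives $1=s+t+\varepsilon$ with $\varepsilon\in\{-1,0,1\}$. This forces $s=t=1$ and $\varepsilon=-1$. Hence $v=A^{j+1}_{k+1}$ and $w=B^j_k$ for some $j,k$, and (c) excludes an edge.

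Finally, the equilibria of index $0$ are $A^1_0$, $A^0_1$ and $B^0_0$. Each shares a line with $\star=A^0_0$, so the edges to $\star$ are also as claimed. This proves the theorem. ∎

## 4. Consequences

The same three cases list all heteroclinic connections, for any difference of indices. We use the transitivity of $\leadsto$, which follows from Morse–Smale transversality [H, A86].

**Corollary.** *Let $v\in\{A^{j'}_{k'},B^{j'}_{k'}\}$ and $w\in\{A^j_k,B^j_k\}$ be equilibria. Then $v\leadsto w$ if and only if*
$$
j'\ge j,\qquad k'\ge k,\qquad i(v)>i(w),\qquad (v,w)\ne(A^{j+1}_{k+1},B^j_k).
$$

*Proof.* Suppose $v\leadsto w$. Then $i(v)>i(w)$, so $j'+k'\ge j+k$ by (4). Now (b) gives $j'\ge j$ and $k'\ge k$, and (c) gives the last condition.

Conversely, assume the four conditions. By (a), we may suppose $j'>j$ and $k'>k$. Then $i(v)-i(w)\ge2$, and
$$
i(w)\le i(A^{j'}_k)=i(B^{j'}_k)-1\le i(v)-1 .
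$$
So one of $A^{j'}_k,B^{j'}_k$ has index strictly between $i(w)$ and $i(v)$. It shares a row with $v$ and a column with $w$. Apply (a) twice and use transitivity. ∎

For completeness we recover the four theorems in the introduction of [FR2]. The deductions are essentially those given there.

**Morse counts** [FR2, Theorem 1.1]. For $0\le s\le r+q+1$, the number of pairs $(j,k)$ with $j+k=s$ is $n(s)=1+\min\{s,r,q,r+q-s\}$. By (4), the number of equilibria of index $m$ is
$$
n(m)+n(m+1)=
\begin{cases}
2m+3,&0\le m<\min\{r,q\},\\
2\min\{r,q\}+2,&\min\{r,q\}\le m<\max\{r,q\},\\
2(r+q-m)+1,&\max\{r,q\}\le m\le r+q.
\end{cases}
$$

**Exchange of $r$ and $q$** [FR2, Theorem 1.4]. Put $\kappa(n)=N+1-n$ and $T(L^j_k)=L^k_j$. Reading (3) and (7) backwards and applying $T$ gives (7) and (3), respectively, for the parameters $(q,r)$. Thus $h^{qr}_\iota=T\,h^{rq}_{1-\iota}\,\kappa$, and so $\sigma_{qr}=\kappa\,\sigma_{rq}^{-1}\kappa$.

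**The attractor is a ball** [FR2, Theorem 1.6]. By the corollary, $B^r_q$ connects to every other equilibrium. The attractor is the union of all unstable manifolds. By transversality and the $\lambda$-lemma, it is therefore the closure of $W^u(B^r_q)$. This closure is a ball of dimension $r+q$, by the Schoenflies theorem of [FR15].

**Time reversibility** [FR2, Theorem 1.7]. The involution $A^j_k\leftrightarrow B^{r-j}_{q-k}$ maps rows to rows, columns to columns, and level $m$ to level $r+q-1-m$. By the theorem, it maps the pointed connection graph onto itself with every edge reversed.
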